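\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[center]{titlesec}
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection.}{1em}{}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\title{Vanishing of symmetric differentials on nodal quintics and other singular surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

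\begin{document}
\maketitle

\begin{abstract}
We prove that the minimal resolution of a nodal quintic surface has no nonzero symmetric differential of positive order. This settles the degree-five case of the nodal problem of Bogomolov and De Oliveira in the negative. More generally, Sakai's vanishing theorem holds for the resolution of every surface of degree $d\geq3$ in $\PP^3$ with Du Val singularities of total Milnor number at most $d^2-d+1$. The quadratic order of this bound is optimal. The proof evaluates a symmetric differential along polar curves whose centers lie on the surface.
\end{abstract}

\section{Introduction}
All varieties are defined over $\mathbb C$. A symmetric differential of order $m\geq1$ on a smooth projective surface $Y$ is a section of $S^m\Omega^1_Y$. By Sakai's vanishing theorem \cite{Sa}, a smooth surface in $\PP^3$ has no nonzero symmetric differential. Twisted versions are due to Schneider \cite{Sch} and to Bogomolov and De Oliveira \cite{BD08}. Recently Xu \cite{Xu} treated quasismooth weighted hypersurfaces, and Brotbek, De Oliveira and Rousseau \cite{BDR} treated generic Horikawa surfaces.

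The situation changes when singularities are allowed. Bogomolov and De Oliveira \cite{BD06} discovered that sufficiently many nodes force symmetric differentials to exist on the minimal resolution. This raises the problem of deciding in which degrees, and with how many singular points, such differentials occur. Roulleau and Rousseau \cite{RR} gave nodal examples with big cotangent bundle in all degrees $d\geq13$. Bruin, Thomas and V\'arilly-Alvarado \cite{BTV} gave one in degree ten. Using $A_n$ singularities, Asega, De Oliveira and Weiss \cite{AOW} reached degree eight, and they observed that their criterion cannot apply in degree five.

All of these criteria are sufficient conditions, and their failure does not exclude symmetric differentials. Degree five is the first degree of general type. Our first result decides this case for nodal surfaces.

\begin{theorem}\label{thm:quintic}
Let $X\subset\PP^3$ be a quintic surface whose only singularities are nodes, and let $Y$ be its minimal resolution. Then
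\[
 H^0(Y,S^m\Omega^1_Y)=0\qquad\text{for all }m\geq1.
\]
Moreover, $\Omega_Y^1$ is not pseudo-effective.
\end{theorem}

Here a vector bundle is called pseudo-effective, or big, if its tautological line bundle is so. There is no generality assumption in the theorem. In particular it covers the quintics with $31$ nodes.

We deduce Theorem~\ref{thm:quintic} from an inequality valid in every degree. Let $o$ be an isolated singular point of a surface $X\subset\PP^3$. Write $\mu_o$ for its Milnor number and $\mu'_o$ for the Milnor number of a general plane section through $o$. Put
\[
 w(o)=\begin{cases}
 \mu_o-\frac13,&\text{if $o$ is of type }A_n,\\[2pt]
 \mu_o,&\text{if $o$ is of type $D_n$ or }E_n,\\[2pt]
 \mu_o+\mu'_o,&\text{otherwise,}
 \end{cases}
 \qquad w(X)=\sum_{o\in\Sing X}w(o).
\]
Thus a node has weight $2/3$.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^3$ be a normal surface of degree $d$ which is not covered by lines. Let $\pi:Y\to X$ be its minimal resolution, and let $H$ be the pullback of a plane section. If
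\[
 H^0\bigl(Y,S^m\Omega^1_Y\otimes\OO_Y(kH)\bigr)\neq0
\]
for integers $m\geq1$ and $k$, then
\begin{equation}\label{eq:main}
 d(d-1)\,\frac km+w(X)\ \geq\ d^2-d+2.
\end{equation}
In particular, if $w(X)<d^2-d+2$, then $Y$ has no nonzero symmetric differential and $\Omega^1_Y$ is not pseudo-effective.
\end{theorem}

The hypothesis on lines is automatic when $d\geq3$ and the singularities are Du Val. Equality in \eqref{eq:main} is attained on every smooth cubic surface. There are also nodal surfaces of arbitrarily large degree with fewer than $5d^2$ nodes whose resolutions have big cotangent bundle. Hence the order $d^2$ cannot be raised.

These results do not determine whether the deformation class of the smooth quintic contains some surface with big cotangent bundle. For quintics with Du Val singularities, the case $w(X)\geq22$ is left open.

We outline the argument. A point $p\in\PP^3$ defines a section $v_p$ of $T_{\PP^3}(-1)$, and this section is tangent to $X$ along the polar curve of $p$. Evaluating a symmetric differential on $v_p$ gives a rational section of a negative line bundle on that curve. On a smooth surface this section has no poles, so it vanishes. This use of the tangent lines through a point goes back to the tangent-map method of \cite{BD08}; see also \cite{GO} for the geometry of tangent lines on a quartic. On a singular surface we bound the poles by Teissier's formula \cite{Te}. Two further gains are needed to reach $31$ nodes. First, a symmetric differential of order $m$, viewed as a logarithmic one, vanishes to order at least $2m/3$ along every $(-2)$-curve. Second, the center $p$ can be placed on $X$ itself, which forces $2m$ additional zeros.

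\vspace{2mm}
Section~\ref{sec:pre} contains the facts we need on Milnor numbers, $(-2)$-curves and polar curves. In Section~\ref{sec:proof} we establish the local estimates and prove Theorems~\ref{thm:main} and~\ref{thm:quintic}. Section~\ref{sec:further} gives numerical consequences and the examples on sharpness.

\section{Preliminaries}\label{sec:pre}
\subsection{Milnor numbers and minimal resolutions}
We use the following formula of Teissier \cite[Chapter~II, Proposition~1.2]{Te}.

\begin{lemma}\label{lem:teissier}
Let $g(x_1,\ldots,x_n)$ be a holomorphic germ vanishing at $0\in\mathbb C^n$. Assume that $g$ and $g|_{x_1=0}$ have isolated critical points. Then
\[
 \dim_{\mathbb C}\OO_{\mathbb C^n,0}\big/(g,g_{x_2},\ldots,g_{x_n})
 =\mu(g)+\mu(g|_{x_1=0}).
\]
\end{lemma}

Let $(X,o)=\{f(x,y,z)=0\}$ be an isolated surface singularity, and let $\pi:Y\to X$ be its minimal resolution. The dualizing sheaf of $X$ is generated by
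\[
 \rho=\frac{dz\wedge dx}{f_y}.
\]
The divisor of $\pi^*\rho$ is exceptional. It is $\pi$-nef because the resolution is minimal. By the negativity lemma,
\begin{equation}\label{eq:rho}
 \operatorname{div}(\pi^*\rho)\leq0.
\end{equation}
Suppose that $o$ is a Du Val point. Then $\operatorname{div}(\pi^*\rho)=0$, and the reduced exceptional divisor $E$ is a simple normal crossing union of $(-2)$-curves. By Artin \cite{Ar}, the maximal ideal satisfies
\begin{equation}\label{eq:artin}
 \mathfrak m_o\OO_Y=\OO_Y(-Z),
\end{equation}
where $Z\geq E$ is the fundamental cycle. If the singularity is written as $z^2+g(x,y)=0$, then $g$ has multiplicity two for type $A_n$ and three for types $D_n$ and $E_n$.

\begin{lemma}\label{lem:notruled}
A surface $X\subset\PP^3$ of degree $d\geq3$ with only Du Val singularities is not covered by lines.
\end{lemma}
\begin{proof}
Otherwise the strict transform $C\subset Y$ of a general line in a covering family satisfies $K_Y\cdot C\leq-2$. However, $K_Y=(d-4)H$ gives $K_Y\cdot C=d-4\geq-1$.
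\end{proof}

\subsection{Symmetric differentials near a $(-2)$-curve}
The next lemma is implicit in the local computations at a node in \cite{BD06,BTV}. We give a direct proof, which applies to each curve of an arbitrary ADE configuration.

\begin{lemma}\label{lem:twothirds}
Let $C$ be a smooth rational curve with $C^2=-2$ on a smooth surface $Y$, and let $\omega$ be a nonzero section of $S^m\Omega^1_Y$ on a connected neighborhood of $C$. As a section of $S^m\Omega^1_Y(\log C)$, it vanishes along $C$ to order at least $2m/3$.
\end{lemma}
\begin{proof}
Put $V=\Omega_Y^1(\log C)|_C$. The residue gives an exact sequence
\[
 0\longrightarrow K_C\longrightarrow V\longrightarrow\OO_C\longrightarrow0.
\]
Local splittings are given by $dt/t$, where $t$ is a local equation of $C$. Two of them differ by the logarithmic differential of a transition function of $\OO_C(C)$. The extension class is therefore a nonzero multiple of $c_1(\OO_C(C))\neq0$. Hence $V\simeq\OO_{\PP^1}(-1)^{\oplus2}$.

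Let $r$ be the order of vanishing in the statement. We may assume $r\leq m$. The leading term of $\omega$ is a nonzero section $\overline\omega$ of $S^mV\otimes\OO_C(-rC)$. In local coordinates $(t,s)$ with $C=\{t=0\}$, write
\[
 \omega=\sum_{j=0}^m a_j(t,s)\,t^j\Bigl(\frac{dt}{t}\Bigr)^{j}ds^{m-j},
\]
with $a_j$ holomorphic. Only the terms with $j\leq r$ contribute to $\overline\omega$, so $\overline\omega$ is divisible by $ds^{m-r}$. It is thus a nonzero section of
\[
 K_C^{\otimes(m-r)}\otimes S^rV\otimes\OO_C(-rC)
 \simeq\OO_{\PP^1}(3r-2m)^{\oplus(r+1)}.
\]
This forces $3r\geq2m$.
\end{proof}

\subsection{Polar curves with center on the surface}\label{subsec:polar}
Let $X=\{F=0\}$ be as in Theorem~\ref{thm:main}, and let $X^\circ$ be its smooth locus. Since $X$ is not covered by lines, it is not a cone. For $p=(p_0:\cdots:p_3)$, put
\[
 v_p=\sum_{i=0}^3p_i\frac{\partial}{\partial X_i}\in H^0\bigl(\PP^3,T_{\PP^3}(-1)\bigr),
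 \qquad F_p=\sum_{i=0}^3p_i\frac{\partial F}{\partial X_i}.
\]
The \emph{polar curve} $\Gamma_p$ is the divisor cut out on $X$ by $F_p$. It has degree $d(d-1)$. A point $q\in X^\circ$ lies on $\Gamma_p$ exactly when its tangent plane contains $p$, and then $v_p(q)$ is tangent to $X$.

Fix a nonzero section $\omega$ of $S^m\Omega^1_Y\otimes\OO_Y(kH)$, and regard it as a form of degree $m$ on tangent vectors. Then $\omega(v_p)$ is a rational section of the pullback of $\OO(k-m)$ to the normalization of each component of $\Gamma_p$. It is regular at all points lying over $X^\circ$.

\begin{lemma}\label{lem:nonzero}
For a general point $p\in X$, the section $\omega(v_p)$ does not vanish identically on any component of $\Gamma_p$.
\end{lemma}
\begin{proof}
The pairs $(q,\ell)$, where $q\in X^\circ$ and $\ell$ is a line tangent to $X$ at $q$, form an irreducible threefold. Let $W$ be the locus where $\omega$ vanishes on the direction of $\ell$ at $q$. Since $\omega\ne0$, we have $\dim W\leq2$.

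Let $U\subset X^\circ$ be the set of points lying on no line of $X$. It is open and nonempty. Consider
\[
 J=\bigl\{(p,q)\in U\times X^\circ:\ q\neq p,\ q\in\Gamma_p,\ (q,\overline{pq})\in W\bigr\}.
\]
The line $\overline{pq}$ is not contained in $X$, so it meets $X$ in finitely many points. Hence the map $J\to W$, $(p,q)\mapsto(q,\overline{pq})$, has finite fibers, and $\dim J\leq2$. The fiber of $J$ over a general $p\in U$ is therefore finite or empty. This fiber is the zero set of $\omega(v_p)$ on $\Gamma_p\cap X^\circ\setminus\{p\}$.
\end{proof}

The curve $\Gamma_p$ need not be assumed reduced. For a branch $\beta$, let $n_\beta$ be the multiplicity in $\Gamma_p$ of the component containing it, and let $\ord_\beta$ be the order on its normalization. For $q\in\Gamma_p$, write
\[
 \nu_q(s)=\sum_{\beta\text{ at }q}n_\beta\ord_\beta s.
\]
Since $\Gamma_p$ is a complete intersection, it is Cohen--Macaulay. Thus, for a holomorphic germ $h$ which vanishes identically on no branch,
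\begin{equation}\label{eq:length}
 \nu_q(h)=\dim_{\mathbb C}\OO_{\Gamma_p,q}/(h).
\end{equation}

\section{Local estimates and the vanishing theorems}\label{sec:proof}
We keep the notation of Subsection~\ref{subsec:polar}, and let $p$ be a general point of $X$.

\subsection{The zero at the center}
\begin{proposition}\label{prop:center}
We have $\nu_p(\omega(v_p))\geq2m$.
\end{proposition}
\begin{proof}
Take affine coordinates $x_1,x_2,x_3$ centered at $p$, and let $f$ be the affine equation of $X$. Up to a nonzero constant, $v_p=\sum x_i\,\partial/\partial x_i$. The polar curve is therefore cut out on $X$ by
\[
 \sum_{i=1}^3x_if_{x_i}-f.
\]
This polynomial has no constant or linear term. As $X$ is smooth at $p$, we obtain $\mult_p\Gamma_p\geq2$.

Along a branch $\beta$ at $p$, the vector $v_p$ vanishes to order $\min_i\ord_\beta x_i$, which is the multiplicity of $\beta$. The order is the same when $v_p$ is viewed in $T_X$, because $T_X$ is a subbundle of $T_{\PP^3}|_X$ near $p$. Since $\omega$ is regular at $p$ and has degree $m$, summing over the branches gives
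\[
 \nu_p(\omega(v_p))\geq m\mult_p\Gamma_p\geq2m.\qedhere
\]
\end{proof}

\subsection{The poles at the singular points}
\begin{proposition}\label{prop:pole}
For every singular point $o$ of $X$, we have
\[
 \nu_o(\omega(v_p))\geq-m\,w(o).
\]
\end{proposition}
\begin{proof}
The projection of $X$ from $o$ is dominant, since $X$ is not a cone. Thus $\overline{op}$ is a general line through $o$. Choose affine coordinates $(x,y,z)$ centered at $o$ such that $p$ is the point at infinity of the $z$-axis and $\{x=0\}$ is a general plane containing that axis. Trivialize $\OO(1)$ on this chart. If $f$ is the affine equation of $X$, then
\[
 v_p=\partial_z,\qquad \Gamma_p=\{f=f_z=0\}.
\]
The plane section $\{x=0\}$ has Milnor number $\mu'_o$. By Lemma~\ref{lem:teissier} and \eqref{eq:length}, the function $f_y$ vanishes identically on no branch of $\Gamma_p$ at $o$, and
\begin{equation}\label{eq:fy}
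 \nu_o(f_y)=\mu_o+\mu'_o.
\end{equation}

Let $\beta$ be such a branch, and lift it to $Y$. Let $\eta$ be a meromorphic one-form near the center of the lifted branch, regular outside the exceptional locus. Write
\[
 \eta\wedge dx=g_\eta\,\pi^*\rho .
\]
At a general point of $\beta$ we have $f_y\neq0$, so $x$ and $z$ are coordinates on $X$. Since $f_z=0$ there, the coordinate vector $\partial_z$ on $X$ equals $v_p$. Contracting the last identity with this vector yields
\begin{equation}\label{eq:contract}
 \eta(v_p)=\frac{g_\eta}{f_y}\qquad\text{along }\beta.
\end{equation}
If $\eta$ is regular, then so is $g_\eta$, by \eqref{eq:rho}. Expanding $\omega$ in a local frame of $\Omega^1_Y$, we get $\ord_\beta\omega(v_p)\geq-m\ord_\beta f_y$. Together with \eqref{eq:fy}, this proves the proposition when $o$ is not a Du Val point.

Now assume that $o$ is a Du Val point. For a divisor on $Y$, let $\ord_\beta$ denote the order of a local equation along the lifted branch. The $z$-axis is not contained in the tangent cone of $X$, so no branch of $\Gamma_p$ at $o$ is tangent to it. As $x$ is general among the linear forms vanishing on this axis, \eqref{eq:artin} gives
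\begin{equation}\label{eq:Zx}
 \ord_\beta E\leq\ord_\beta Z=\ord_\beta x.
\end{equation}
The function $f(0,0,z)$ has order two. Applying Lemma~\ref{lem:teissier} to $f(0,y,z)$, we find
\begin{equation}\label{eq:x}
 \nu_o(x)=\dim_{\mathbb C}\OO_{\mathbb C^3,0}/(x,f,f_z)=\mu'_o+1.
\end{equation}

Since $\pi^*x$ is a section of $\OO_Y(-Z)$, its differential is a section of $\Omega^1_Y(\log E)(-Z)$. If $\eta$ is a local section of $\Omega^1_Y(\log E)$, it follows that $\eta\wedge dx$ is a section of $K_Y(E-Z)$. The form $\pi^*\rho$ generates $K_Y$, so $g_\eta$ is a section of $\OO_Y(E-Z)$. By \eqref{eq:contract},
\begin{equation}\label{eq:logform}
 \ord_\beta\eta(v_p)\geq\ord_\beta Z-\ord_\beta E-\ord_\beta f_y.
\end{equation}
Apply Lemma~\ref{lem:twothirds} to each component of $E$. In a local frame of $\Omega_Y^1(\log E)$, all coefficients of $\omega$ then vanish along each component of $E$ to order at least $2m/3$. Combining this with \eqref{eq:logform} and \eqref{eq:Zx}, we obtain
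\begin{align*}
 \frac1m\ord_\beta\omega(v_p)
 &\geq\ord_\beta Z-\frac13\ord_\beta E-\ord_\beta f_y\\
 &\geq\frac23\ord_\beta x-\ord_\beta f_y.
\end{align*}
Sum over the branches and use \eqref{eq:fy} and \eqref{eq:x}:
\[
 \frac1m\,\nu_o(\omega(v_p))
 \geq\frac23(\mu'_o+1)-\mu_o-\mu'_o
 =-\mu_o+\frac{2-\mu'_o}{3}.
\]
Finally, $\mu'_o=1$ for type $A_n$, and $\mu'_o=2$ for types $D_n$ and $E_n$. In both cases the right-hand side is $-w(o)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $\omega$ be a nonzero section, and choose $p\in X$ general. By Lemma~\ref{lem:nonzero}, $\omega(v_p)$ is a nonzero rational section of $\OO(k-m)$ on the normalization of every component of $\Gamma_p$. Taking degrees, weighted by the multiplicities of the components, gives
\[
 (k-m)\,d(d-1)=\sum_{q\in\Gamma_p}\nu_q(\omega(v_p)).
\]
The terms with $q\in X^\circ$ are nonnegative. Propositions~\ref{prop:center} and~\ref{prop:pole} therefore yield
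\[
 (k-m)\,d(d-1)\geq2m-m\,w(X),
\]
which is \eqref{eq:main}.

Assume that $w(X)<d^2-d+2$. Taking $k=0$ shows that $Y$ has no nonzero symmetric differential. Let $\xi$ be the tautological class on $\PP(\Omega^1_Y)$, and denote the pullback of $H$ again by $H$. Since $\xi$ is relatively ample and $H$ is big on $Y$, the class $\xi+aH$ is big for some $a>0$. If $\xi$ were pseudo-effective, then
\[
 \xi+\delta aH=(1-\delta)\xi+\delta(\xi+aH)
\]
would be big for every rational $\delta\in(0,1)$. There would be nonzero sections with $k/m$ positive and arbitrarily small, contrary to \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quintic}}
\begin{proof}
By Lemma~\ref{lem:notruled}, the surface $X$ is not covered by lines. By Beauville's theorem \cite{Be}, a nodal quintic surface has at most $31$ nodes. Hence
\[
 w(X)\leq\frac{62}{3}<22=5^2-5+2,
\]
and Theorem~\ref{thm:main} applies.
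\end{proof}

\begin{remark}
The proof shows that $H^0(Y,S^m\Omega^1_Y\otimes\OO_Y(kH))=0$ whenever $k<m/15$. The choice $p\in X$ is essential here. Without the zeros at the center, the condition would be $w(X)<20$, which fails for $30$ and $31$ nodes.
\end{remark}

\section{Further consequences and examples}\label{sec:further}
\subsection{Numerical consequences}
\begin{corollary}\label{cor:numbers}
Let $X\subset\PP^3$ be a surface of degree $d\geq3$ with only Du Val singularities. Suppose that its minimal resolution has a nonzero symmetric differential. Then its total Milnor number is at least $d^2-d+2$. If all the singularities are nodes, their number is at least $\frac32(d^2-d+2)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:notruled} and Theorem~\ref{thm:main} with $k=0$. We have $w(o)\leq\mu_o$ at every Du Val point, and $w(o)=2/3$ at a node.
\end{proof}

\begin{table}[htbp]\centering
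\caption{The resolution of a nodal surface of degree $d$ with at most $N$ nodes has no nonzero symmetric differential.}
\medskip
\begin{tabular}{ccccccc}\toprule
$d$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\\midrule
$N$ & $32$ & $47$ & $65$ & $86$ & $110$ & $137$\\\bottomrule
\end{tabular}
\end{table}

For $d\geq6$ these values are below the maximal number of nodes. In particular, the corollary says nothing about Barth's sextic with $65$ nodes.

\subsection{Sharpness}
We first show that the constant term in \eqref{eq:main} cannot be increased uniformly in $d$.

\begin{proposition}\label{prop:cubic}
On every smooth cubic surface there is a nonzero section for which \eqref{eq:main} is an equality.
\end{proposition}
\begin{proof}
Let $L_1,\ldots,L_{27}$ be the lines, so that $\sum L_i\sim9H$. The differential of the conic bundle $|H-L_i|$ is a nonzero section of $\Omega^1_X\otimes\OO_X(2H-2L_i)$. The product of these $27$ differentials is a nonzero section of $S^{27}\Omega_X^1\otimes\OO_X(36H)$. Both sides of \eqref{eq:main} are then equal to $8$.
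\end{proof}

For large degrees we use the bigness criterion of Bruin, Thomas and V\'arilly-Alvarado \cite{BTV}: if a nodal surface of degree $d\geq5$ in $\PP^3$ has more than $\frac94(2d^2-5d)$ nodes, then its minimal resolution has big cotangent bundle.

\begin{proposition}\label{prop:order}
For every even $d\geq78$, there is a nodal surface of degree $d$ with exactly $5d(d-10)$ nodes whose minimal resolution has big cotangent bundle.
\end{proposition}
\begin{proof}
We use a classical construction of nodal surfaces. Choose forms $G$ and $A$ of degrees $10$ and $d/2$ which meet transversally along a smooth curve $C$. Let $B$ be a general form of degree $d-10$, and put
\[
 X=\{BG-A^2=0\}.
\]
By Bertini's theorem, $X$ is smooth outside $C$. Along $C$, the differential of its equation is $B\,dG$. The singular points are therefore the $5d(d-10)$ points of $C\cap\{B=0\}$. At each of them $A$, $B$ and $G$ give local coordinates, so the singularity is a node. Finally,
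\[
 5d(d-10)>\frac94(2d^2-5d)\quad\Longleftrightarrow\quad d>\frac{155}{2},
\]
and the criterion applies.
\end{proof}

Consequently, for large even $d$, the least number of nodes on a nodal surface of degree $d$ whose resolution carries a nonzero symmetric differential lies between $\frac32(d^2-d+2)$ and $5d(d-10)$. Both bounds in Corollary~\ref{cor:numbers} thus have the correct order of growth.

\begin{thebibliography}{99}\small
\bibitem{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{AOW} Y. D. Asega, B. De Oliveira and M. Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle}, Parts I and II. Part II: arXiv:2312.03190.

\bibitem{Be} A. Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 207--215.

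\bibitem{BD06} F. Bogomolov and B. De Oliveira, \emph{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. \textbf{596} (2006), 89--101.

\bibitem{BD08} F. Bogomolov and B. De Oliveira, \emph{Symmetric tensors and geometry of $\PP^N$ subvarieties}, Geom. Funct. Anal. \textbf{18} (2008), 637--656.

\bibitem{BDR} D. Brotbek, B. De Oliveira and E. Rousseau, \emph{Surfaces of general type with extremal cotangent dimension}, arXiv:2609.18798.

\bibitem{BTV} N. Bruin, J. Thomas and A. V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasi-hyperbolicity}, Algebra Number Theory \textbf{16} (2022), 1377--1405.

\bibitem{GO} F. Gounelas and J. C. Ottem, \emph{Remarks on the positivity of the cotangent bundle of a K3 surface}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem{RR} X. Roulleau and E. Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. \textbf{163} (2014), 1337--1351.

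\bibitem{Sa} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732}, Springer, 1979, 545--563.

\bibitem{Sch} M. Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992), 175--181.

\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{Xu} W.-Y. Xu, \emph{Symmetric differentials on weighted hypersurfaces}, arXiv:2609.27625.
\end{thebibliography}
\end{document}
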